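\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\E}{{\mathbb{E}}}
\newcommand{\Z}{{\mathbb{Z}}}
\newcommand{\F}{{\mathcal{F}}}
\newcommand{\G}{{\mathcal{G}}}
\newcommand{\A}{{\mathcal{A}}}
\newcommand{\Prob}{{\mathbf{P}}}
\newcommand{\Ex}{{\mathbf{E}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\conv}{\operatorname{conv}}
\newcommand{\sign}{\operatorname{sign}}
\renewcommand{\phi}{\varphi}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title[Piercing homothets of a convex body]{On Gallai-type and Hadwiger--Debrunner problems for homothets of an arbitrary convex body}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a finite family of positive homothets of a convex body in $\E^n$ in which among any $p$ members some $q$ have a common point. We show that the worst-case number of points needed to pierce it is $p(2+o(1))^n$ whenever $q\to\infty$ and $q=o(n)$. The upper bound comes from a fractional Helly theorem for translates, which holds for every $q\ge2$ and is sharp up to a subexponential factor in this range. For pairwise intersecting homothets, which is Gr\"unbaum's form of Gallai's problem, we lower the base of the upper bound from $3+2\sqrt2$ to $2+\sqrt3$. We also show that the base $2$ fails in this case: pairwise intersecting translates of a simplex may require $2.001^n$ points.
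\end{abstract}

\maketitle

\section{Introduction and main results}

The piercing number $\tau(\F)$ of a family $\F$ of sets is the least size of a point set meeting every member of $\F$. For $p\ge q\ge2$, the family has the $(p,q)$-property if among any $p$ of its members some $q$ have a common point. Alon and Kleitman~\cite{AK} proved the Hadwiger--Debrunner conjecture that, for $q\ge n+1$, this property bounds the piercing number of any finite family of convex sets in $\E^n$. For $q\le n$ no such bound exists unless the shapes of the sets are restricted; see the survey~\cite{Ec}.

The classical restricted problem is Gallai's question on pairwise intersecting balls. Arman, Bondarenko, Prymak and Radchenko~\cite{ABPR} showed that its answer lies between $(2/\sqrt3-o(1))^n$ and $(\sqrt{3/2}+o(1))^n$, and later~\cite{ABPR2} raised the lower base above $1.16$. Gr\"unbaum~\cite{Gr} studied the same question for homothets $x+\mu K$, $\mu>0$, of an arbitrary convex body $K$, that is, a compact convex set with non-empty interior. This is the setting of the present paper.

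Let $\Gamma_n(p,q)$ be the maximum of $\tau(\F)$ over all convex bodies $K\subset\E^n$ and all finite families $\F$ of homothets of $K$ with the $(p,q)$-property. Improving an estimate of order $n^n$ from~\cite{KNPS}, Nasz\'odi and Taschuk~\cite{NT} obtained $\Gamma_n(p,2)\le p(8+o(1))^n$. The bound of Dumitrescu and Jiang~\cite{DJ}, expressed through the volume of $2K-K$, gives $\Gamma_n(p,2)\le p(3+2\sqrt2+o(1))^n$. These estimates apply to every $q$, since $\Gamma_n(p,q)\le\Gamma_n(p,2)$.

Our main result determines the exponential growth of $\Gamma_n(p,q)$ in a wide range of $q$ below the Helly number. Throughout, $C$ denotes absolute constants, and
\[
c_q:=\frac{2q^{q/(q-1)}}{q-1}=2+O\Bigl(\frac{\log q}{q}\Bigr).
\]

\begin{theorem}\label{thm:upper}
If $n\ge2$ and $p\ge q\ge2$, then $\Gamma_n(p,q)\le C(n\log n)^2\,p\,c_q^n$.
\end{theorem}

\begin{theorem}\label{thm:lower}
If $p\ge q\ge 2$ and $n\ge q+2$, then $\Gamma_n(p,q)\ge p\,2^{n-q-2}/q^2$. This bound holds already for families of translates.
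\end{theorem}

Together, the two theorems give the following.

\begin{corollary}\label{cor:main}
If $q=q(n)\to\infty$ and $q=o(n)$, then, uniformly in $p\ge q$,
\[
\Gamma_n(p,q)=p\,(2+o(1))^n.
\]
In particular, homothets of a convex body, any $q$ of which have a common point, can be pierced by $(2+o(1))^n$ points, and the base $2$ is best possible.
\end{corollary}

The base $2$ is also the exponential rate in Hadwiger's illumination problem, as was recently shown by Gorodzha~\cite{Go}. His argument rests on the fact that translates of $K$ and of $-K$ have the same pairwise overlaps. We combine this fact with an averaging argument in the spirit of Rogers and Shephard~\cite{RS} and Schneider~\cite{Sc} to obtain a fractional Helly theorem. Unlike the theorem of Katchalski and Liu~\cite{KL} for general convex sets, it does not require $q\ge n+1$.

\begin{theorem}\label{thm:frac}
Let $q\ge2$ and let $K_1,\dots,K_N$ be translates of a convex body in $\E^n$. If $K_{i_1}\cap\dots\cap K_{i_q}\neq\emptyset$ for at least $\alpha N^q$ tuples $(i_1,\dots,i_q)\in\{1,\dots,N\}^q$, then some point belongs to at least
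\[
\tfrac18\,\alpha^{1/(q-1)}\,c_q^{-n}\,N
\]
of these translates.
\end{theorem}

The power of $\alpha$ is optimal, and so is the dependence on $n$, up to a factor $e^{o(n)}$, in the range of Corollary~\ref{cor:main}; see Remark~\ref{rem:sharp}.

We now turn to pairwise intersecting families. Here the Brunn--Minkowski inequality gives a much smaller base than $c_2=8$.

\begin{theorem}\label{thm:pair-upper}
$\Gamma_n(2,2)\le C(n\log n)^2(2+\sqrt3)^n$ for $n\ge2$.
\end{theorem}

In view of Corollary~\ref{cor:main} and~\cite{Go}, one might expect the true base to be $2$ here as well. It is not.

\begin{theorem}\label{thm:simplex}
For all sufficiently large $n$ there is a finite family $\F$ of pairwise intersecting translates of a simplex in $\E^n$ with $\tau(\F)\ge2.001^n$.
\end{theorem}

Thus the base in Gr\"unbaum's problem lies between $2.001$ and $2+\sqrt3\approx3.732$, whereas the earlier upper bound was $3+2\sqrt2\approx5.828$. We do not determine this base, and our methods do not improve the known bounds for Euclidean balls or for the illumination problem. We also leave open whether Theorem~\ref{thm:lower} gives the right exponential rate when $q$ is proportional to $n$.

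Section~\ref{sec:frac} contains the proof of Theorem~\ref{thm:frac}, and Section~\ref{sec:upper} those of Theorems~\ref{thm:upper} and~\ref{thm:pair-upper}. The constructions for Theorems~\ref{thm:lower} and~\ref{thm:simplex} are given in Sections~\ref{sec:lower} and~\ref{sec:simplex}.

\section{A fractional Helly theorem for translates}\label{sec:frac}

We write $|A|$ for volume and $\#S$ for cardinality. In this section $K$ is a convex body and $X$ is a random vector in $\E^n$ with finitely many values. Put
\[
f_\pm(z):=\Prob(z\in X\pm K),\qquad \beta:=\max_z f_+(z).
\]
Both lemmas below are invariant under scaling, so in their proofs we assume $|K|=1$. Then $f_\pm$ is the density of $X\pm U$, where $U$ is uniform in $K$ and independent of $X$. The reflection $z\mapsto x+y-z$ shows that
\begin{equation}\label{eq:reflect}
|(x-K)\cap(y-K)|=|(x+K)\cap(y+K)|,\qquad x,y\in\E^n.
\end{equation}

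The first lemma is a dual form of~\cite[Prop.~1]{Go}. We include its short proof.

\begin{lemma}\label{lem:L2}
If $X$ takes its values in a finite set $S$, then
\[
\beta\ge\frac{|K|}{\min\{|S+K|,|S-K|\}}.
\]
\end{lemma}

\begin{proof}
By~\eqref{eq:reflect}, $\int f_-^2=\int f_+^2\le\beta$. The density $f_\pm$ vanishes outside $S\pm K$, so the Cauchy--Schwarz inequality gives $\int f_\pm^2\ge1/|S\pm K|$.
\end{proof}

\begin{lemma}\label{lem:frac}
Let $q\ge2$ and $\lambda\ge1$, and let $X_1,\dots,X_q$ be independent copies of $X$. If the sets $X_i+\lambda K$ have a common point with probability at least $\alpha$, then
\[
\beta\ge\frac18\,\alpha^{1/(q-1)}\Bigl(\frac{1+\lambda}{2}\,c_q\Bigr)^{-n}.
\]
\end{lemma}

\begin{proof}
The maximum of $f_-$ can be much larger than $\beta$, but $f_-$ is small on a large part of every translate of $-K$. Indeed, by~\eqref{eq:reflect}, for each fixed $x$,
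\[
\Ex f_-(x-U)=\Ex\,|(x-K)\cap(X-K)|=\int_{x+K}f_+\le\beta.
\]
Hence $f_-(x-U)\le2\beta$ with probability at least $1/2$.

Let $U_1,\dots,U_q$ be independent copies of $U$, independent also of the $X_i$, and put $Z_i:=X_i-U_i$. Let $\Omega$ be the event that the sets $X_i+\lambda K$ have a common point and $f_-(Z_i)\le2\beta$ for all $i$. Conditioning on $X_1,\dots,X_q$ gives $\Prob(\Omega)\ge2^{-q}\alpha$.

Put $c:=(1+\lambda)/(q-1)$ and $L:=(1+\lambda+c)K=qcK$. If $w$ is a common point of the sets $X_i+\lambda K$, then for each $i$, by convexity,
\[
w+cK\subset Z_i+U_i+\lambda K+cK\subset Z_i+L.
\]
So $|\bigcap_i(Z_i+L)|\ge c^n$ on $\Omega$. The truncated density $g:=f_-\mathbf 1_{\{f_-\le2\beta\}}$ satisfies $g*\mathbf 1_L\le2\beta|L|$ and $\int g*\mathbf 1_L\le|L|$. As the $Z_i$ are independent with density $f_-$, Fubini's theorem yields
\begin{align*}
2^{-q}\alpha c^n
&\le\Ex\Bigl[\,\Bigl|\bigcap_{i=1}^q(Z_i+L)\Bigr|\prod_{i=1}^q\mathbf 1_{\{f_-(Z_i)\le2\beta\}}\Bigr]\\
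&=\int(g*\mathbf 1_L)^q\le(2\beta)^{q-1}(qc)^{qn}.
\end{align*}
Therefore $2\beta\ge2^{-q/(q-1)}\alpha^{1/(q-1)}(cq^{q/(q-1)})^{-n}$. It remains to note that $q/(q-1)\le2$ and $cq^{q/(q-1)}=\frac{1+\lambda}2c_q$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:frac}]
Write $K_i=x_i+K$ and apply Lemma~\ref{lem:frac} with $\lambda=1$ and $X=x_I$, where $I$ is uniform in $\{1,\dots,N\}$.
\end{proof}

\section{Upper bounds on $\Gamma_n(p,q)$}\label{sec:upper}

Let $n\ge2$ and $\rho:=1+1/n$, so that $\rho^{2n}\le e^2$. We place the centroid of $K$ at the origin. Then $-K\subset nK$ by the Minkowski--Radon theorem.

The first lemma is the usual greedy covering argument on a net; compare~\cite[Sec.~4]{Go}.

\begin{lemma}\label{lem:greedy}
Let $v\ge m\ge1$ and let $S$ be a finite set covered by $m$ translates of $\rho^2(K-K)$. Suppose that for every non-empty $S'\subset S$ some point belongs to at least $\#S'/v$ of the sets $x+K$, $x\in S'$. Then the family $\{x+\rho K:x\in S\}$ can be pierced by $Cvn\log n$ points.
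\end{lemma}

\begin{proof}
The symmetric body $B:=K\cap(-K)$ satisfies $K\subset nB$, so $\rho^2(K-K)\subset5nB$. Choose a maximal $S_0\subset S$ such that $x-y\notin\frac1nB$ for distinct $x,y\in S_0$. The sets $y+\frac1{2n}B$, $y\in S_0$, are disjoint, and comparing volumes gives $\#S_0\le m(10n^2+1)^n$.

By maximality, for each $x\in S$ there is $y\in S_0$ with
\[
y+K\subset x+\tfrac1nB+K\subset x+\rho K.
\]
Thus it suffices to pierce the sets $y+K$, $y\in S_0$. Repeatedly choose a point lying in at least a $1/v$ fraction of those not yet pierced. After $\lceil vn\log(10n^2+1)\rceil$ steps at most $m$ sets remain, and we pierce them one by one.
\end{proof}

Next we deal with homothets that meet a much smaller one.

\begin{lemma}\label{lem:large}
Let $F_0$ be a homothet of $K$. Any finite family of homothets of $K$ that meet $F_0$, and whose ratios are at least $n^2$ times that of $F_0$, can be pierced by $C2^nn\log n$ points.
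\end{lemma}

\begin{proof}
We may assume $F_0=K$. Shrinking each member towards a point that it shares with $K$, we may also assume that the family is $\{y+n^2K:y\in S\}$, where
\[
S\subset K-n^2K\subset-\rho n^2K.
\]
With $K':=\rho^{-1}n^2K$, the members are $y+\rho K'$, and $S\subset-\rho^2K'$. Hence
\[
|S-K'|\le(1+\rho^2)^n|K'|\le e^22^n|K'|.
\]
By Lemma~\ref{lem:L2}, the hypotheses of Lemma~\ref{lem:greedy} hold for $K'$ with $m=1$ and $v=e^22^n$.
\end{proof}

Call a family \emph{$q$-free} if no $q$ of its members have a common point. The $(p,q)$-property says precisely that every $q$-free subfamily has fewer than $p$ members.

\begin{lemma}\label{lem:class}
Let $\A$ be a non-empty finite family of homothets of $K$ whose ratios differ by a factor of at most $\rho$. Let $m$ be the largest size of a $q$-free subfamily of $\A$. Then:
\begin{itemize}
\item[(a)] $\tau(\A)\le C\,m\,c_q^n\,n\log n$;
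\item[(b)] if $q=2$ and $m=1$, then $\tau(\A)\le C(2+\sqrt3)^n\,n\log n$.
\end{itemize}
\end{lemma}

\begin{proof}
After scaling, the members have the form $x+\mu K$ with $\rho\le\mu\le\rho^2$. Let $S$ be the set of the vectors $x$ that occur. Every member meets some member of a largest $q$-free subfamily, so $S$ is covered by $m$ translates of $\rho^2(K-K)$. We will apply Lemma~\ref{lem:greedy}. Fix a non-empty $S'\subset S$ and let $X$ be uniform in $S'$.

(a) Let $\alpha$ be the probability that $q$ independent copies of $X+\rho^2K$ have a common point, and consider a sequence of $M:=2m(q-1)$ such copies. A subsequence in which no $q$ terms have a common point contains at most $m$ distinct sets, each at most $q-1$ times. Its length is therefore at most $M/2$. Deleting one term from each intersecting $q$-set of terms leaves such a subsequence, so there are always at least $M/2$ intersecting $q$-sets. Taking expectations,
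\[
\frac M2\le\alpha\binom Mq=\alpha\,\frac Mq\binom{M-1}{q-1}\le\alpha\,\frac M2\,(2em)^{q-1}.
\]
Thus $\alpha^{1/(q-1)}\ge1/(2em)$. By Lemma~\ref{lem:frac} with $\lambda=\rho^2$, we can take $v=16e^3mc_q^n$ in Lemma~\ref{lem:greedy}.

(b) We first bound $|3K-K|$ by the Rogers--Shephard argument. If $z=3x-y$ with $x,y\in K$, then
\[
3x+\sqrt3K\subset(3+\sqrt3)K\cap\bigl(z+(1+\sqrt3)K\bigr).
\]
Integrating the volume of the right-hand side over $z$, we obtain
\[
|3K-K|\le\Bigl(\frac{(3+\sqrt3)(1+\sqrt3)}{\sqrt3}\Bigr)^n|K|=(4+2\sqrt3)^n|K|.
\]
The members of $\A$ intersect pairwise, so $S'-S'\subset\rho^2(K-K)$. Since $|K-S'|=|S'-K|$, the Brunn--Minkowski inequality gives
\[
|S'+K|^{1/n}+|S'-K|^{1/n}\le|S'-S'+2K|^{1/n}\le\rho^2|3K-K|^{1/n}.
\]
Hence one of $|S'\pm K|$ is at most $e^2(2+\sqrt3)^n|K|$. By Lemma~\ref{lem:L2}, we can take $v=e^2(2+\sqrt3)^n$ in Lemma~\ref{lem:greedy}.
\end{proof}

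We now split the family into classes of nearly equal ratios, as was done for balls in~\cite{ABPR}. The classes are treated in an order that keeps the bound linear in $p$.

\begin{proof}[Proof of Theorems~\ref{thm:upper} and~\ref{thm:pair-upper}]
Let $\F$ have the $(p,q)$-property. For $j\in\Z$, let $\F_j$ consist of its members with ratio in $[\rho^j,\rho^{j+1})$. Let $t$ be the least integer with $\rho^{t-1}\ge n^2$, so that $t\le Cn\log n$.

Fix a residue class modulo $t$, and consider in increasing order the indices $j$ in this class for which $\F_j\ne\emptyset$. We define $\G_j\subset\A_j\subset\F_j$ inductively. The family $\A_j$ consists of the members of $\F_j$ that are disjoint from all members of the previously defined $\G_i$, and $\G_j$ is a largest $q$-free subfamily of $\A_j$. Members of different $\G_j$ are disjoint. Consequently $\bigcup_j\G_j$ is $q$-free, and
\[
\sum_j\#\G_j<p.
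\]
By Lemma~\ref{lem:class}(a), all the families $\A_j$ together can be pierced by $Cp\,c_q^n\,n\log n$ points.

A member of $\F_j\setminus\A_j$ meets a member of some $\G_i$ with $i\le j-t$, and its ratio is at least $\rho^{t-1}\ge n^2$ times the ratio of that member. Applying Lemma~\ref{lem:large} once for each member of $\bigcup_i\G_i$, we pierce all these sets by $Cp\,2^nn\log n$ further points.

Since $c_q\ge2$, summing over the $t$ residue classes proves Theorem~\ref{thm:upper}. For $p=q=2$, the same argument with Lemma~\ref{lem:class}(b) proves Theorem~\ref{thm:pair-upper}.
\end{proof}

\section{Lower bound on $\Gamma_n(p,q)$}\label{sec:lower}

A point set is called acute if all angles determined by three of its points are smaller than $\pi/2$. Gerencs\'er and Harangi~\cite{GH} proved that $\E^d$ contains an acute set of $2^{d-1}+1$ points for every $d\ge2$. Such a set does not lie in a hyperplane, because an acute set in $\E^{d-1}$ has at most $2^{d-1}$ points by the Danzer--Gr\"unbaum theorem~\cite{DG}.

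An acute set provides many translates of a polytope, any two of which meet only at the origin. We use $q$ additional dimensions to prescribe how the translates intersect above this point.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Put $d:=n-q$ and $N:=2^{d-1}+1$. Let $v_1,\dots,v_N$ be an acute set in $\E^d$ and let $P$ be its convex hull. For $i\ne j$ and $l\neq i$ we have $(v_l-v_i)\cdot(v_j-v_i)>0$. Hence
\begin{equation}\label{eq:acute}
z\cdot(v_j-v_i)>0\qquad\text{for all } z\in(P-v_i)\setminus\{0\}.
\end{equation}
In particular, each $v_i$ is a vertex of $P$. Using~\eqref{eq:acute} also with $i$ and $j$ exchanged, we get
\begin{equation}\label{eq:touch}
(P-v_i)\cap(P-v_j)=\{0\},\qquad i\ne j.
\end{equation}

Identify $\E^q$ with the space of monic real polynomials of degree $q$, and let $H_i$ be the hyperplane of those vanishing at $i$. Any $q$ or fewer of $H_1,\dots,H_N$ have a common point, and no $q+1$ do. Choose a closed ball $B\subset\E^q$ whose interior contains a common point of each collection of at most $q$ of them. Define
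\[
D_i:=H_i\cap B,\qquad K:=\conv\bigcup_{i=1}^N\bigl(\{v_i\}\times D_i\bigr)\subset\E^d\times\E^q.
\]
The projection $P$ of $K$ has dimension $d$, and the direction spaces of $D_1$ and $D_2$ together span $\E^q$. So $K$ is a convex body in $\E^n$.

Consider the translates $K_i:=K-(v_i,0)$. Since $v_i$ is a vertex of $P$, we have $(0,y)\in K_i$ if and only if $y\in D_i$. Thus any $q$ of the $K_i$ have a common point, and a point of the form $(0,y)$ lies in at most $q$ of them. By~\eqref{eq:touch}, any other point lies in at most one. Therefore at least $N/q$ points are needed to pierce $K_1,\dots,K_N$.

Finally, take $m:=\lfloor(p-1)/(q-1)\rfloor\ge p/(2q)$ translated copies of this family, placed so far apart that members of different copies are disjoint. Among any $p$ members, some $q$ belong to the same copy, so the union has the $(p,q)$-property. Its piercing number is at least $mN/q\ge p\,2^{n-q-2}/q^2$.
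\end{proof}

\begin{remark}\label{rem:sharp}
For any $m$, the union of $m$ distant copies satisfies the hypothesis of Theorem~\ref{thm:frac} with $\alpha=m^{1-q}$. The fraction of its members containing any one point is at most $q/(mN)\le\alpha^{1/(q-1)}\,q\,2^{q+1-n}$. This is the sharpness claimed after Theorem~\ref{thm:frac}.
\end{remark}

\section{Lower bound for translates of a simplex}\label{sec:simplex}

For $L>0$, consider the simplex
\[
\Delta(L):=\Bigl\{u\in\E^n:u_i\ge0,\ \sum_{i=1}^nu_i\le Ln\Bigr\},\qquad|\Delta(L)|=\frac{(Ln)^n}{n!}\le(eL)^n.
\]
Let $\xi=(\xi_1,\dots,\xi_n)$ have independent coordinates with density $\frac12e^{-|s|}$. By comparison of volumes, about $(2/L)^n$ translates of $\Delta(L)$ are needed to cover the typical values of $\xi$, while any two of these values fit into one translate for $L$ close to $1$. We will keep only a sparse random set of sign patterns, no two of them nearly opposite. This allows $L<1$, and the main task is to show that the covering bound survives. Random choice followed by deletion was used for balls in~\cite{ABP}. The function $\phi$ below is a dual weight of the kind used in rate-distortion theory; compare~\cite{ABPR2}.

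Put $\eps:=10^{-5}$, $a:=1/40$ and
\[
L:=1-\tfrac1{1600}+4\eps,\qquad L':=L+\eps=0.999425,\qquad\theta:=\tfrac12e^\eps L'.
\]
Then $1/\theta>2.0011$ and $2\theta>e^{-0.001}$. With $s_+:=\max\{s,0\}$, define
\[
\phi(s):=\begin{cases}
s/2,&s\ge0,\\
|s|-\log2+\frac32(\log3-|s|)_+,&s<0.
\end{cases}
\]
We have $\Ex\xi_1=0$, $\Ex|\xi_1|=1$ and $\Ex(b-|\xi_1|)_+=b-1+e^{-b}$ for $b\ge0$. Hence
\[
\Ex(a-|\xi_1|)_+\le\frac{a^2}2,\qquad\Ex\phi(\xi_1)=\frac14+\frac34\log3-\frac12\log2>0.727.
\]
Let $T$ be the set of $x\in\E^n$ with no zero coordinates such that
\[
\Bigl|\frac1n\sum_{i=1}^n\psi(x_i)-\Ex\psi(\xi_1)\Bigr|\le\eps
\]
for each of the four functions $\psi(s)=s$, $|s|$, $(a-|s|)_+$, $\phi(s)$. Then $T\subset[-2n,2n]^n$, and $\Prob(\xi\in T)\to1$ by the law of large numbers.

\begin{lemma}\label{lem:meet}
If $x,y\in T$ have equal signs in at least $n/20$ coordinates, then $\Delta(L)-x$ and $\Delta(L)-y$ intersect.
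\end{lemma}

\begin{proof}
Let $I$ be the set of coordinates with equal signs. Then
\[
\sum_i(x_i-y_i)_+=\frac12\sum_i\bigl(|x_i|+|y_i|+x_i-y_i\bigr)-\sum_{i\in I}\min\{|x_i|,|y_i|\}.
\]
Since $\min\{|x_i|,|y_i|\}\ge a-(a-|x_i|)_+-(a-|y_i|)_+$, the right-hand side is at most
\[
(1+2\eps)n-\frac{an}{20}+2\Bigl(\frac{a^2}2+\eps\Bigr)n=Ln.
\]
The same holds with $x$ and $y$ exchanged. If $w$ is the coordinatewise minimum of $x$ and $y$, it follows that $x-w,\,y-w\in\Delta(L)$. So $-w$ is a common point.
\end{proof}

For $z\in\E^n$ and $\sigma\in\{-1,1\}^n$, let
\[
Q_z(\sigma):=\Prob\bigl(\xi\in T\cap(z+\Delta(L'))\bigm|\sign\xi=\sigma\bigr).
\]

\begin{lemma}\label{lem:mass}
For every $z$, the average of $Q_z(\sigma)$ over all $\sigma$ is at most $\theta^n$, and $Q_z(\sigma)\le e^{-0.22n}$ for every $\sigma$.
\end{lemma}

\begin{proof}
On $T$ the density of $\xi$ is at most $2^{-n}e^{-(1-\eps)n}$. Multiplying by $|\Delta(L')|\le(eL')^n$ gives the first claim.

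For the second, we show that for every real $b$ and either choice of sign,
\begin{equation}\label{eq:weight}
\Ex\Bigl[e^{\phi(\xi_1)-(\xi_1-b)/2}\,\mathbf 1_{\{\xi_1\ge b\}}\Bigm|\sign\xi_1=\pm1\Bigr]\le1.
\end{equation}
For the positive sign, the left-hand side equals $e^{b/2}\min\{1,e^{-b}\}\le1$. For the negative sign it vanishes if $b\ge0$, while for $b=-r<0$ it equals
\[
\frac{e^{-r/2}}2\int_0^re^{t/2+\frac32(\log3-t)_+}\,dt=
\begin{cases}
\frac{3\sqrt3}2\,e^{-r/2}(1-e^{-r}),&r\le\log3,\\
1,&r\ge\log3.
\end{cases}
\]
The first expression increases on $[0,\log3]$ to the value $1$, which proves~\eqref{eq:weight}.

Given $\sign\xi=\sigma$, the coordinates of $\xi$ remain independent. So, by~\eqref{eq:weight}, the conditional expectation of
\[
W:=\prod_{i=1}^ne^{\phi(\xi_i)-(\xi_i-z_i)/2}\,\mathbf 1_{\{\xi_i\ge z_i\}}
\]
is at most $1$. If $\xi\in T\cap(z+\Delta(L'))$, then $W\ge e^{(0.727-\eps-L'/2)n}\ge e^{0.22n}$. Markov's inequality finishes the proof.
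\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:simplex}]
Let $M:=\lceil2^ne^{-0.21n}\rceil$, and choose $\sigma^1,\dots,\sigma^M$ independently and uniformly from $\{-1,1\}^n$.

If $Y_j\in[0,1]$ are independent and $\sum_j\Ex Y_j\le\kappa$, then $\Ex\exp(\sum_jY_j)\le e^{(e-1)\kappa}$, and so $\Prob(\sum_jY_j\ge3\kappa)\le e^{-\kappa}$. By Lemma~\ref{lem:mass}, this applies to $Y_j=e^{0.22n}Q_z(\sigma^j)$ with
\[
\kappa=e^{0.22n}M\theta^n\ge e^{0.009n}.
\]
Only $e^{O(n\log n)}$ of the sets $z+\Delta(L')$, $z\in(\eps\Z)^n$, meet $T$. Therefore, with probability tending to $1$,
\begin{equation}\label{eq:light}
\sum_{j=1}^MQ_z(\sigma^j)\le3M\theta^n\qquad\text{for all }z\in(\eps\Z)^n.
\end{equation}

Call an index $j$ \emph{good} if $\sigma^j$ agrees with every $\sigma^l$ in at least $n/20$ coordinates. Since $-\frac1{20}\log\frac1{20}-\frac{19}{20}\log\frac{19}{20}<0.2$, the entropy bound for binomial sums shows that a given index fails to be good with probability at most $M2^{-n}e^{0.2n}=o(1)$. Consider the measure
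\[
\nu(A):=\sum_{j\text{ good}}\Prob\bigl(\xi\in A\cap T\bigm|\sign\xi=\sigma^j\bigr).
\]
Its total mass is at most $M$ and has expectation $(1-o(1))M$. So for large $n$ we can fix $\sigma^1,\dots,\sigma^M$ such that~\eqref{eq:light} holds and $\nu(\E^n)\ge M/2$.

The measure $\nu$ is carried by the set $S$ of all $x\in T$ with $\sign x=\sigma^j$ for some good $j$. By Lemma~\ref{lem:meet}, the simplices $\Delta(L)-x$, $x\in S$, intersect pairwise. A point $w$ pierces $\Delta(L)-x$ exactly when $x\in-w+\Delta(L)$. Rounding the coordinates of $-w$ down, we find $z\in(\eps\Z)^n$ with $-w+\Delta(L)\subset z+\Delta(L')$. By~\eqref{eq:light}, this set has $\nu$-measure at most $3M\theta^n$. Hence any piercing set has at least $\frac16\theta^{-n}$ points, which exceeds $2.001^n$ for large $n$.

It remains to pass to a finite subfamily. All our simplices lie in a closed ball $B$, and the $k$-tuples of points of $B$ that pierce a given simplex form a closed subset of the compact space $B^k$. So if every finite subfamily could be pierced by $k$ points, the whole family could be as well. Thus some finite subfamily $\F$ has $\tau(\F)\ge2.001^n$.
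\end{proof}

\begin{remark}
The set $S$ has to be asymmetric. If $S=-S$ and the translates $x+K$, $x\in S$, of a convex body intersect pairwise, then $S\subset\frac12(K-K)$. Each $K\cap(x+K)$ then contains a translate of $\frac12K$, so a uniform random point of $K$ lies in any given member of the family with probability at least $2^{-n}$.
\end{remark}

\end{document}
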